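\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\eps{\varepsilon}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\Var{\mathsf{Var}}
\def\cK{\mathcal{K}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Question}

\begin{document}

\title{Queue-size scaling of the maximum weight policy\\ in an input-queued switch}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Packets arrive at random on the edges of $K_{n,n}$, at total rate at most
$\rho<1$ per vertex, and in each time slot one packet is removed from every
edge of a matching. The \emph{maximum weight policy} picks a matching whose
queues have the largest total length. Shah, Tsitsiklis and Zhong asked whether
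the stationary mean number of waiting packets under this policy is
$O(n/(1-\rho))$, up to logarithmic factors. We show that the answer is no.
For suitable Bernoulli arrival rates the mean is at least a constant times
$n\min\{n,(1-\rho)^{-1}\}^2$, however ties are broken. At $\rho=1-1/n$ this is
of order $n^3$, and matches the classical upper bound $n^2/(1-\rho)$. For
uniform rates we prove the upper bound $(n+C)/(1-\rho)+Cn^2\log n$, so in that
case the answer is yes whenever $1-\rho=O(1/n)$. We also give rates and a
tie-breaking rule for which the mean is of order $n^2$ at a fixed load.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Imagine a device with $n$ inputs and $n$ outputs that keeps one queue for each
input--output pair. Packets join the queues at random. In every time slot the
operator matches inputs to outputs, and one packet leaves each matched queue.
This is the \emph{input-queued switch}. Suppose that each input and each output
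sees at most $\rho<1$ arrivals per slot on average. The maximum weight policy,
or \emph{MaxWeight}, introduced by Tassiulas and Ephremides \cite{TE92},
chooses a matching for which the sum of the queue lengths is largest. It keeps
the switch stable for every $\rho<1$ without knowing the arrival rates
\cite{MMAW99}.

A quadratic Lyapunov function shows that under MaxWeight the mean number of
waiting packets is at most $n^2/(1-\rho)$. In the other direction, if all
queues have the same arrival rate and $\rho\ge 1/2$, then no policy can do
better than order $n/(1-\rho)$. Shah, Tsitsiklis and Zhong \cite{STZ11} posed
the problem of closing this gap. They asked whether $n/(1-\rho)$ is the correct
order up to logarithmic factors, for MaxWeight and for an optimal policy.

Much of the later work concerns the second question. Batching achieves
$O(n\log n/(1-\rho)^2)$ \cite{NMC07}. The policy of Shah, Walton and Zhong
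\cite{SWZ14} achieves $O(n/(1-\rho))$ when $1-\rho=O(n^{-2})$. For uniform
rates and $\rho=1-1/n$, the bound $O(n^3)$ was lowered to $O(n^{5/2}\log n)$ in
\cite{STZ16}, to $O(n^{7/3}\log n)$ by Xu and Zhong \cite{XZ20}, and recently
to $O(n^{2+\delta})$, for any $\delta>0$, by Ameen and Wang \cite{AW26}.
Each of these papers designs a policy for the purpose.

For MaxWeight itself, the closest result is due to Maguluri and Srikant
\cite{MS16}. They determined the asymptotics as $\rho\to1$ with $n$ fixed, when
all rates are positive and all inputs and outputs are equally loaded. For
uniform rates their estimates give the order $n/(1-\rho)$ when
$1-\rho=n^{-\beta}$ with $\beta>4$. As far as we know, at $\rho=1-1/n$ the
performance of MaxWeight had only been located between the orders $n^2$ and
$n^3$, both for uniform rates and in the worst case.

We answer the question about MaxWeight in the negative. At $\rho=1-1/n$ the
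worst case is of order $n^3$, while uniform rates give $O(n^2\log n)$.

Our approach has parallels with J\'arai's analysis of a sequential assignment game
\cite{J15}, in which integers on the edges of a graph are also decreased under
constraints. He identifies the available average moves with a polytope, by
linear programming duality. In its interior, the distance to a target is a
Lyapunov function, and the process can be steered to within $O(1)$ of the
target. Near its boundary he tracks linear functions of the edge values, whose
increments can be controlled without knowing the strategy. Our counterexample resembles the second
half of this method, and our bound for uniform rates draws on the steering idea
of the first.
\begin{enumerate}
\item Our counterexample puts the arrival rates so close to a face of the
matching polytope that almost every move must lie in that face. The linear
functions we track are alternating sums of queue lengths along two long paths.
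A move in the face changes them by an amount of order $n$. Unless the queues in
an adjacent complete bipartite graph also have length of order $n$, MaxWeight
has to switch on the first path once in every two slots, and the second once in
every three slots, but never both together. This leaves no slot free, which is
incompatible with the arrival rates. The last step is the familiar obstruction
to pinwheel scheduling with periods $2$ and $3$ \cite{HMRTV89}.
\item Uniform rates point to the centre of the polytope of doubly stochastic
matrices. Here we show that MaxWeight steers the queues to within $O(1)$ per
edge, in mean square, of a cone of dimension $2n-1$. The cone, the use of
Euclidean distance from it, and the quadratic form in Section
\ref{ssec:statements} come from \cite{MS16}, which builds on \cite{ES12}.
The new point is that MaxWeight has a drift towards the cone in \emph{every}
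$\ell_p$ distance with $p$ even, with constants independent of $n$.
\end{enumerate}
Other weaknesses of MaxWeight are known. Bramson, D'Auria and Walton
\cite{BDW21} exploit its neglect of many short queues to obtain instability in
multihop networks. Liu, Tan and Xu \cite{LTX25} show that its neglect of second
order terms is costly over finite horizons, for certain sets of schedules.

\subsection{Definition of the model}
\label{ssec:model}

Let $n\ge2$. Inputs and outputs are called \emph{ports}, and a pair $e=(i,j)$
of an input and an output is an \emph{edge}. We identify a matching with its
$0$--$1$ matrix. A matrix $\lambda=(\lambda_e)$ of non-negative \emph{rates} is
given. The \emph{load of a port} is the sum of the rates of its edges. The
largest of these loads is the \emph{load} $\rho$ of $\lambda$. We assume
$\rho<1$, and write $\eps=1-\rho$. The rates are \emph{uniform} if
$\lambda_e=\rho/n$ for all $e$.

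The matrix of queue lengths evolves by
\[
 Q(t+1)=Q(t)-S(t)+A(t).
\]
Here the $A_e(t)$ are independent Bernoulli variables with means $\lambda_e$,
independent of $(Q(s),S(s):s\le t)$. The matching $S(t)$ uses only edges with
$Q_e(t)\ge1$, and we say that these edges are \emph{served}. Put
\[
 T(Q)=\sum_e Q_e,\qquad
 W(Q)=\max\Big\{\sum_{e\in S}Q_e:\ S \text{ is a matching}\Big\}.
\]
Under MaxWeight, $S(t)$ attains $W(Q(t))$. A \emph{tie-breaking rule} assigns
to each state a probability distribution on the matchings allowed by these
conditions, from which $S(t)$ is drawn. Given a rule, $Q(t)$ is a Markov chain
with a unique stationary law (Lemma \ref{lem:basic}). The symbols $\P$ and $\E$
refer to the stationary process, and we omit the time variable when it plays no
role. All constants denoted by $c$ or $C$ are positive and absolute, and may
change from line to line. We have not tried to optimize them.

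\subsection{Main results}
\label{ssec:results}

\begin{theorem}
\label{thm:main}
There are absolute constants $c,C,n_0$ and $\rho_0<1$ with the following
properties.\\
(i) For all $n\ge n_0$ and $\rho_0\le\rho<1$ there are rates of load $\rho$
such that, for every tie-breaking rule,
\[
 \E T\ \ge\ c\,n\,\min\Big\{n,\frac1{1-\rho}\Big\}^2 .
\]
(ii) For uniform rates, all $n\ge2$, all $0<\rho<1$ and every tie-breaking rule,
\[
 \frac{n-C}{1-\rho}-n^2\exp\big(C\sqrt{\log n}\big)
 \ \le\ \E T\ \le\ \frac{n+C}{1-\rho}+Cn^2\log n .
\]
\end{theorem}

For fixed $\delta>0$, the bound in part (i) exceeds $n/(1-\rho)$ by a factor of
order at least $n^{\delta}$ throughout the range
$n^{-2+\delta}\le1-\rho\le n^{-\delta}$. Together with the classical bound
$\E T\le n^2/(1-\rho)$, the theorem has the following consequences.

\begin{corollary}
\label{cor:main}
However ties are broken, the following hold as $n\to\infty$.\\
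(i) At load $\rho=1-1/n$, the supremum of $\E T$ over all rates is
$\Theta(n^3)$. Hence the least $\gamma$ for which MaxWeight satisfies
$\E T=O(n^\gamma/(1-\rho))$, uniformly in the rates, is $\gamma=2$.\\
(ii) For uniform rates, $\E T=O(n^2\log n)$ at $\rho=1-1/n$. If
$1-\rho\le n^{-1-\delta}$ for a fixed $\delta>0$, then
$\E T=(1+o(1))\,n/(1-\rho)$.
\end{corollary}

If we may also choose the tie-breaking rule, then the factor $n^2$ in the
classical bound is needed even when the load is fixed.

\begin{theorem}
\label{thm:fixed}
Let $n\ge4$ and $0<1-\rho\le 5\cdot10^{-5}$. There are rates of load $\rho$ and
a tie-breaking rule such that $\E T\ge10^{-4}\lfloor n/4\rfloor^2$.
\end{theorem}

Theorems \ref{thm:main}(i) and \ref{thm:fixed} are proved in Section
\ref{sec:lower}, and Theorem \ref{thm:main}(ii) in Section \ref{sec:uniform}.
Section \ref{sec:open} describes the regimes in which we have not determined
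the order of $\E T$.

\section{Proof of the lower bounds}
\label{sec:lower}

We begin with standard facts that are used in all three proofs.

\subsection{Basic properties of the stationary law}
\label{ssec:basic}

For a set $F$ of edges write $Q_F=\sum_{e\in F}Q_e$, and define $S_F$, $A_F$
and $\lambda_F$ in the same way.

\begin{lemma}
\label{lem:basic} \ \\
(i) The chain has a unique stationary law. Under it, $T$ has finite moments of
all orders, and $\E T\le n^2/\eps$.\\
(ii) If the edges of $F$ have a port in common, then $\E S_F=\lambda_F$ and
\begin{equation}
\label{e:seen}
 \lambda_F\,\E Q_F\le\E[S_FQ_F]\le\lambda_F\,(\E Q_F+1).
\end{equation}
\end{lemma}

\begin{proof}
(i) Let $|Q|$ be the Euclidean norm. Averaging over perfect matchings gives
$W\ge T/n\ge|Q|/n$. A doubly substochastic matrix is a convex combination of
matchings, so $\sum_e\lambda_eQ_e\le\rho W$. Therefore the one-step drift of
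$|Q|^2$ at a state $Q$ is at most $-2\eps W(Q)+2n$. By concavity of the square
root, the drift of $|Q|$ is at most $-\eps/(2n)$ outside a finite set. The
increments of $|Q|$ are bounded. These two properties imply that a stationary
law exists and that $|Q|$ has a finite exponential moment \cite{H82}. The law
is unique, since a long run without arrivals leads from any state to $0$. In
stationarity the mean drift of $|Q|^2$ vanishes, whence
$\E T\le n\,\E W\le n^2/\eps$.

(ii) Stationarity of $Q_F$ gives $\E S_F=\lambda_F$. Stationarity of $Q_F^2$
then gives
\[
 2\,\E[Q_F(S_F-\lambda_F)]=\E(A_F-S_F)^2=\Var A_F+\Var S_F .
\]
Both variances are at most $\lambda_F$, the second because $S_F\in\{0,1\}$.
\end{proof}

In particular, a port of load $\rho$ is unmatched with probability exactly
$\eps$, and an edge of rate $0$ is almost surely never served.

\subsection{A block with two paths}
\label{ssec:block}

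Fix $m\ge2$, and let $\alpha_1=0.55$ and $\alpha_2=0.4$. What matters about
these numbers is that $\alpha_1>1/2$, $\alpha_2>1/3$ and $\alpha_1+\alpha_2<1$.
A \emph{block} has the following ports: outputs $o_1,\dots,o_m$; a set of $m-1$
\emph{ordinary} inputs; and, for $s=1,2$, inputs $a_{s,0},\dots,a_{s,m}$ and
outputs $b_{s,1},\dots,b_{s,m}$. For $1\le j,r\le m$ the rates are
\[
\begin{array}{ll}
 \rho/m & \text{between each ordinary input and } o_j;\\
 \rho\alpha_s/m & \text{on the edge } (a_{s,0},o_j);\\
 \rho(1-\alpha_s) & \text{on the \emph{inner} edge } (a_{s,r-1},b_{s,r});\\
 \rho\alpha_s & \text{on the \emph{outer} edge } (a_{s,r},b_{s,r}).
\end{array}
\]
All other edges at these ports have rate $0$. Thus \emph{path} $s$ starts at
its \emph{head} $a_{s,0}$, and alternates between inner and outer edges. The
ports $o_j$ and $a_{s,m}$ have load less than $\rho$. The remaining $5m-1$
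ports have load exactly $\rho$, and we call them \emph{critical}. Let $T_B$ be
the total length of the queues in the block.

\begin{proposition}
\label{prop:block}
There are absolute constants $m_0$ and $c_0,c_1>0$ such that if $m\ge m_0$ and
$m\eps\le c_0$, then $\E T_B\ge c_1m^3$, in any switch that contains the block
and for any tie-breaking rule.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) assuming Proposition
\ref{prop:block}]
Let $m=\lfloor\min\{n/4,c_0/\eps\}\rfloor$. This is at least $m_0$ if $n_0$ and
$\rho_0$ are suitably chosen. A block has at most $4m$ inputs and at most $4m$
outputs. Place $\lfloor n/(4m)\rfloor\ge n/(8m)$ disjoint blocks in the switch,
and give the other edges rate $0$. Then $\E T\ge c_1nm^2/8$.
\end{proof}

We prepare for the proof of the proposition with two lemmas. Say that path $s$
is \emph{on} in a slot if its head is matched to one of the outputs $o_j$, and
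denote that index by $j_s$. Otherwise the path is \emph{off}. Let $\xi_s$ be
the indicator that it is on. Call a slot \emph{regular} if all critical ports
are matched. By Lemma \ref{lem:basic}(ii),
\begin{equation}
\label{e:regular}
 \P[\text{the slot is not regular}]\le5m\eps,\qquad
 \P[\xi_1=\xi_2=0]\ge1-\alpha_1-\alpha_2=\tfrac1{20}.
\end{equation}
Consider a regular slot. Following a path from its head, we see that exactly
its outer edges are served if it is on, and exactly its inner edges if it is
off. Moreover, at most one path is on, because the ordinary inputs occupy $m-1$
of the outputs $o_j$.

Let $Y_s$ be the total queue length on the outer edges of path $s$, minus the
total on its inner edges. Let $q_{sj}$ be the queue length on $(a_{s,0},o_j)$.
If $o_j$ is matched to an ordinary input, let $k_j$ be the queue length on that
edge, and otherwise let $k_j=0$. Write $\bar q_s$ and $\bar k$ for the averages
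over $1\le j\le m$, and define
\[
 Z_s=Y_s+\bar q_s,\qquad
 \Delta=\sum_{s:\,\xi_s=1}(q_{sj_s}-\bar q_s),\qquad
 \Theta=\Delta+3\bar k .
\]
The first lemma says that the sign of the linear function $Z_s$ decides whether
path $s$ is on, up to a tolerance $\Theta$ whose mean is controlled by the
average queue length.

\begin{lemma}
\label{lem:threshold} \ \\
(i) We have $\Theta\ge\bar k\ge0$ and $\E\Theta\le4+3\,\E T_B/m^2$.\\
(ii) In a regular slot, $Z_s\ge-\Theta$ if path $s$ is on, and $Z_s\le\Theta$
if it is off.
\end{lemma}

\begin{proof}
We repeatedly use that no modification of $S$ can increase its weight.

(i) Suppose that path $s$ is on, and that $o_j$ is not matched to the other
head. Moving the head of path $s$ to $o_j$, and dropping any other edge at
$o_j$, shows that $q_{sj}-q_{sj_s}\le k_j$. If both paths are on, then
exchanging the outputs of the two heads shows that
$(q_{1j_2}-q_{1j_1})+(q_{2j_1}-q_{2j_2})\le0$. The sum of all these
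inequalities gives $-m\Delta\le2m\bar k$. Thus, in every slot,
\begin{equation}
\label{e:Delta}
 \Delta+2\bar k\ge0,
\end{equation}
which is the first claim.

Apply the upper bound in \eqref{e:seen} to each edge $(a_{s,0},o_j)$, and the
lower bound to the set of all $m$ such edges. This gives
\[
 \E[q_{sj_s};\,\xi_s=1]\le\rho\alpha_s(\E\bar q_s+1),\qquad
 \E[\bar q_s;\,\xi_s=1]\ge\rho\alpha_s\,\E\bar q_s .
\]
Hence $\E\Delta\le1$. Applying the upper bound in \eqref{e:seen} to the
$m(m-1)$ edges of rate $\rho/m$ gives $\E\bar k\le1+\E T_B/m^2$. The second
claim follows.

(ii) Suppose that path $s$ is on. Remove $(a_{s,0},o_{j_s})$, and replace the
outer edges by the inner ones. This shows that $Y_s+q_{sj_s}\ge0$. Since the
other path is off, we obtain $Z_s\ge-\Delta\ge-\Theta$.

Suppose now that path $s$ is off. By \emph{switching it on at $o_j$} we mean
replacing its inner edges by its outer edges and adding $(a_{s,0},o_j)$. If
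$o_j$ is not matched to the other head, we can do this after dropping any edge
at $o_j$. Hence
\begin{equation}
\label{e:switch}
 Y_s+q_{sj}\le k_j .
\end{equation}
If the other path $s'$ is off, averaging over $j$ gives
$Z_s\le\bar k\le\Theta$. If it is on, then \eqref{e:switch} holds for all
$j\ne j'$, where $j'=j_{s'}$. For such a $j$ we can also drop the edge at
$o_j$, move the head of path $s'$ to $o_j$, and switch on path $s$ at $o_{j'}$.
Therefore
\[
 Y_s+q_{sj'}\le k_j+q_{s'j'}-q_{s'j}.
\]
Summing over $j\ne j'$ gives
$(m-1)(Y_s+q_{sj'})\le m(\bar k+\Delta)\le m(\Delta+2\bar k)$. By
\eqref{e:Delta}, this implies $Y_s+q_{sj'}\le m(\Delta+2\bar k)$. Adding the
inequalities \eqref{e:switch} for $j\ne j'$, we get $mZ_s\le m\Theta$.
\end{proof}

Next we follow $x_s=Z_s/(2m)$ in time. A queue changes by at most $1$ in a
slot, so $|x_s(t+1)-x_s(t)|\le2$. In a regular slot the departures change $Y_s$
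by $m(1-2\xi_s)$. The arrivals change it by a variable $N_s$ with mean
$\rho m(2\alpha_s-1)$ and variance at most $m/2$. Also, $\bar q_s$ changes by
at most $1$. Hence in a regular slot
\begin{equation}
\label{e:step}
 \big|x_s(t+1)-x_s(t)-\alpha_s+\xi_s(t)\big|\le\delta_s(t)
 :=\eps+\frac{|N_s(t)-\E N_s|+1}{2m},
\end{equation}
and $\E\delta_s\le\eps+m^{-1/2}$.

Put $\eta=1/50$. Call a slot \emph{good} if it is regular,
$\delta_1,\delta_2\le\eta$ and $\Theta\le2m\eta$. Let $\beta$ be the
probability that a slot is not good. By \eqref{e:regular} and Markov's
inequality,
\begin{equation}
\label{e:beta}
 \beta\le5m\eps+100\,(\eps+m^{-1/2})+25\,\E\Theta/m .
\end{equation}

\begin{lemma}
\label{lem:runs}
Let $s\in\{1,2\}$. The probability that $s+1$ given consecutive slots are all
good, and path $s$ is off in all of them, is at most $100\beta$.
\end{lemma}

\begin{proof}
Take the slots to be $0,\dots,s$, and abbreviate $x=x_s$, $\alpha=\alpha_s$. By
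Lemma \ref{lem:threshold}(ii), in a good slot we have $x\ge-\eta$ if the path
is on, and $x\le\eta$ if it is off. On the event in the statement,
\eqref{e:step} therefore gives
\begin{equation}
\label{e:low}
 x(0)\le\eta-s(\alpha-\eta)\le\alpha-1-3\eta .
\end{equation}
The last inequality reads $-0.51\le-0.51$ for $s=1$, and $-0.74\le-0.66$ for
$s=2$.

Let $f(x)=(\alpha-1-2\eta-x)^+$. The increment $f(x(1))-f(x(0))$ has mean zero,
and is always at most $2$. If slot $0$ is good, the increment is non-positive.
Indeed, if the path is on then $x(1)\ge\alpha-1-2\eta$, so $f(x(1))=0$. If it
is off then $x(1)\ge x(0)+\alpha-\eta\ge x(0)+\eta$. In the latter case
\eqref{e:low} makes the increment at most $-\eta$. So the probability in
question is at most $2\beta/\eta=100\beta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:block}]
Suppose that slots $0,1,2$ are good, and both paths are off in slot $1$. Then
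path $1$ is off in slots $0,1$, or it is off in slots $1,2$, or it is on in
both slots $0$ and $2$. In the last case path $2$ is off in all three slots.
From \eqref{e:regular} and Lemma \ref{lem:runs} we obtain
\[
 \tfrac1{20}\le3\beta+300\beta,\qquad\text{that is,}\qquad\beta\ge1/6060 .
\]
Choose $c_0$ small and $m_0$ large, so that the first two terms in
\eqref{e:beta} add up to at most $5\cdot10^{-5}$. Then
$\E\Theta\ge4\cdot10^{-6}m$. By Lemma \ref{lem:threshold}(i) we have
$\E T_B\ge m^2(\E\Theta-4)/3$, which is at least $10^{-6}m^3$ if $m_0$ is large
enough.
\end{proof}

\subsection{Lower bound at a fixed load}
\label{ssec:fixed}

At a fixed load, wasting a bounded number of ports per slot is harmless. To
waste a positive proportion of them, we let a single coin resolve many ties.

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Let $m=\lfloor n/4\rfloor$. Take $m$ \emph{core} inputs and $m$ core outputs,
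and give each of the $m^2$ core edges between them rate $(\rho-0.1)/m$. Attach
to each core port its own path of three edges $e_1,e_2,e_3$, listed from the
core outwards, each of rate $0.1$. All other rates are $0$. This uses $4m$
inputs and $4m$ outputs, and each core port has load $\rho$. The \emph{state}
of a path is $(Q_{e_1},Q_{e_2},Q_{e_3})$.

The tie-breaking rule is as follows. Among the allowed matchings, minimize the
number of core edges, and subject to this the number of edges of type $e_1$.
Take the first such matching in a fixed order. In a path in state $(0,1,1)$ it
serves exactly one of $e_2,e_3$, and we are free to exchange them. Toss one
fair coin. In all paths in this state that are attached to core \emph{inputs},
serve $e_2$ on heads and $e_3$ on tails.

Call a core port \emph{claimed} if its path satisfies
$Q_{e_1}+Q_{e_3}>\max\{Q_{e_2},Q_{e_3}\}$. At an unclaimed port, $e_1$ is not
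served, since it can be avoided without losing weight. If a port is claimed and
$e_1$ is not served, then the port lies on a served core edge with queue length
at least $2$. Otherwise, using $e_1$ would either increase the weight, or
preserve it and save a core edge. Let $J$ be the number of served core edges
with queue length at least $2$. By \eqref{e:seen},
\[
 \E J\le\sum_{e\text{ core}}\E[S_e(Q_e-1)]\le\E T/m .
\]
It is therefore enough to rule out $\E J\le10^{-4}m$. Assume this inequality.

Let $B$ be the number of claimed inputs minus the number of claimed outputs,
and let $I$ be the number of unmatched core ports. Core edges cover equally
many inputs and outputs, so $|B|\le I+J$. Hence
\begin{equation}
\label{e:B}
 \E|B|\le2m\eps+\E J\le2\cdot10^{-4}m .
\end{equation}

Let $D$ be the number of core inputs whose path is in state $(0,1,1)$. If a
path is non-empty and none of its edges is served, then $Q_{e_2}=Q_{e_3}=0$ and
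its port is claimed. There are at most $J$ such core inputs. A given path has a
served edge with probability at most $0.3$. So on average at least $0.7m-\E J$
core inputs have an empty path. An empty path moves to state $(0,1,1)$ with
probability $0.009$, and thus $\E D\ge0.006\,m$.

Consider an input counted by $D(0)$. On heads, it is claimed at time $1$
exactly when $e_1$ receives a packet, which has probability $0.1$. On tails, it
is claimed exactly when $e_1$ and $e_3$ receive packets and $e_2$ does not,
which has probability $0.009$. No other path is affected by the coin. Therefore
\[
 \E[B(1)\mid Q(0),\text{heads}]-\E[B(1)\mid Q(0),\text{tails}]=0.091\,D(0).
\]
It follows that $\E|B|\ge0.045\,\E D\ge2.7\cdot10^{-4}m$, contradicting
\eqref{e:B}.
\end{proof}

\section{Bounds for uniform rates}
\label{sec:uniform}

Throughout this section the rates are uniform. If $\rho<1/2$, the upper bound
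in Theorem \ref{thm:main}(ii) follows from Lemma \ref{lem:basic}(i), and the
lower bound is negative once $C$ is large. So we assume $\rho\ge1/2$. We first
derive the theorem from two propositions, which are then proved in Sections
\ref{ssec:steering} and \ref{ssec:excess}.

\subsection{Statements of two estimates}
\label{ssec:statements}

Consider the closed convex cone
\[
 \cK=\{w:\ w_{ij}=u_i+v_j\text{ for some }u,v\in[0,\infty)^n\},
\]
and the distances
\[
 d_p(Q)=\min_{w\in\cK}\Big(\frac1{n^2}\sum_e|Q_e-w_e|^p\Big)^{1/p},\qquad
 d_\infty(Q)=\min_{w\in\cK}\max_e|Q_e-w_e| .
\]
Let $H=W-T/n\ge0$ be the amount by which the best matching outweighs an average
perfect matching. Put $\ell=1+3\log n$, and write
$\|Z\|_\ell=(\E|Z|^\ell)^{1/\ell}$ for a random variable $Z$.

\begin{proposition}
\label{prop:steer}
For every $p\in\{2,4,8,\dots\}$ we have $\|d_p\|_{2\ell}\le C^p$.
\end{proposition}

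\begin{proposition}
\label{prop:excess}
We have $\|H\|_\ell\le Cn\log n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) assuming Propositions
\ref{prop:steer} and \ref{prop:excess}]
Write $x_{i\bullet}$ and $x_{\bullet j}$ for the row and column sums of a
matrix $x$. Following \cite{MS16}, consider the bilinear form
\[
 [x,y]=\sum_ix_{i\bullet}y_{i\bullet}+\sum_jx_{\bullet j}y_{\bullet j}
       -\frac1nT(x)T(y).
\]
It is positive semidefinite by the Cauchy--Schwarz inequality. Extend $S$ to a
perfect matching $S+U$, and let $\#U$ be the number of added edges, so that
$\E\,\#U=n\eps$. We have $[Q,S+U]=T$ and $[Q,\lambda]=\rho T$. Stationarity of
$[Q,Q]$ therefore gives
\[
 2\eps\,\E T=2\,\E[Q,U]+\E[A-\lambda,A-\lambda]+\E[S-\lambda,S-\lambda].
\]
The middle term on the right equals $(2n-1)\rho(1-\rho/n)$. The last term lies
in $[0,2n\eps]$, since each row or column sum of $S$ has variance $\rho\eps$.
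Hence
\begin{equation}
\label{e:balance}
 \big|\eps\,\E T-n-\E[Q,U]\big|\le2+n\eps .
\end{equation}

Now $[Q,U]=\sum_{(i,j)\in U}(Q_{i\bullet}+Q_{\bullet j}-T/n)$. By Egerv\'ary's
theorem \cite[Chapter 17]{Sbook} there are $\hat u,\hat v\in[0,\infty)^n$ with
$\sum_i\hat u_i+\sum_j\hat v_j=W$ and $Q_{ij}\le\hat u_i+\hat v_j$ for all
$i,j$. Since $S$ has weight $W$,
\begin{equation}
\label{e:dual}
 Q_{ij}=\hat u_i+\hat v_j\ \text{ on $S$, and $\hat u,\hat v$ vanish at the
 ports unmatched by $S$.}
\end{equation}
Thus $Q_{i\bullet}+Q_{\bullet j}\le W$ for $(i,j)\in U$. On the other hand,
$w_{i\bullet}+w_{\bullet j}-T(w)/n=nw_{ij}\ge0$ for $w\in\cK$. These two facts
give
\begin{equation}
\label{e:unused}
 -3n\,d_\infty\,\#U\le[Q,U]\le H\,\#U .
\end{equation}
For any $Z\ge0$, splitting according to whether $Z\le3\|Z\|_\ell$ yields
\[
 \E(Z\,\#U)\le\|Z\|_\ell\,\big(3n\eps+n\,3^{1-\ell}\big)
 \le\|Z\|_\ell\,(3n\eps+n^{-2}).
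\]
Taking $Z=H$, we obtain $\E[Q,U]\le C+C\eps n^2\log n$. Next,
$d_\infty\le n^{2/p}d_p$, so Proposition \ref{prop:steer} with $p$ of order
$\sqrt{\log n}$ gives $\|d_\infty\|_\ell\le\exp(C\sqrt{\log n})$. Taking
$Z=d_\infty$, we obtain $\E[Q,U]\ge-C-\eps n^2\exp(C\sqrt{\log n})$. Both
bounds of the theorem now follow from \eqref{e:balance}.
\end{proof}

\subsection{Steering}
\label{ssec:steering}

Fix an even integer $p\ge2$, and put $q=p-1$. Thus $x\mapsto x^q$ is odd and
increasing. Given $Q$, let $w_{ij}=u_i+v_j$, with $u,v\ge0$, be the point of
$\cK$ attaining $d_p(Q)$, and let $X=Q-w$. Varying one coordinate of $u$ or $v$
shows that
\begin{equation}
\label{e:first-order}
\begin{split}
 &\textstyle\sum_jX_{ij}^q\le0,\quad\text{with equality if }u_i>0;\\
 &\textstyle\sum_iX_{ij}^q\le0,\quad\text{with equality if }v_j>0 .
\end{split}
\end{equation}
Define
\[
 G=\sum_e|X_e|^q,\qquad M=\sum_{e\in S}|X_e|^q+\frac Gn .
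\]
The next lemma says that, to first order, a MaxWeight step moves towards $\cK$
in $\ell_p$ on average.

\begin{lemma}
\label{lem:drift}
There is an absolute constant $K\ge1$ such that every maximum weight matching
$S$ satisfies $\sum_eX_e^q\,(S_e-\rho/n)\ge K^{-p}M$.
\end{lemma}

\begin{proof}
Take $\hat u,\hat v$ as in \eqref{e:dual}, and put $a_i=\hat u_i-u_i$ and
$b_j=\hat v_j-v_j$. Then $X_{ij}\le a_i+b_j$, with equality on $S$. At
unmatched ports we have $a_i\le0$ and $b_j\le0$. Define $a_*$ and $b_*$ by
\[
 \sum_i(a_i-a_*)^q=0,\qquad\sum_j(b_j-b_*)^q=0 .
\]
If $u_i=0$ then $a_i\ge0$. If $u_i>0$ then \eqref{e:first-order} gives
$\sum_j(a_i+b_j)^q\ge0$, that is, $a_i\ge-b_*$. So $a_i\ge\min\{0,-b_*\}$ for
all $i$, and likewise $b_j\ge\min\{0,-a_*\}$ for all $j$. In particular,
$b_*<0$ implies $a_*\ge0$. Exchanging inputs and outputs if necessary, we may
assume $a_*\ge0$. Set $x_i=a_i-a_*$ and $y_j=b_j+a_*$. Then
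\[
 \sum_ix_i^q=0,\qquad y_j\ge0,\qquad X_{ij}\le x_i+y_j,
 \ \text{with equality on }S.
\]

Let $\pi$ be a perfect matching extending $S$, and put
\[
 P=\sum_{(i,j)\in\pi}(x_i+y_j)^q,\qquad D=-\frac1n\sum_eX_e^q\ge0 .
\]
The edges of $\pi\setminus S$ contribute non-positive terms to $P$. Hence the
sum in the statement is at least $P+\rho D$.

For $y\ge0$ the function $x\mapsto(x+y)^q-x^q$ is smallest at $x=-y/2$, and so
it is at least $2^{-q}y^q$. Summing over $\pi$ gives
\begin{equation}
\label{e:y}
 \sum_jy_j^q\le2^qP .
\end{equation}
In particular, $P\ge0$. For $x<0\le y$ we have $(x+y)^q\le2y^q-(|x|/2)^q$, as
is seen by comparing $y$ with $|x|/2$. So for a row with $x_i<0$,
\[
 (|x_i|/2)^q\le-\frac1n\sum_jX_{ij}^q+\frac2n\sum_jy_j^q .
\]
By \eqref{e:first-order} the right side is non-negative for every row.
Therefore
\begin{equation}
\label{e:x}
 \sum_i|x_i|^q=2\sum_{i:\,x_i<0}|x_i|^q\le2^{q+1}\Big(D+2\sum_jy_j^q\Big).
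\end{equation}
Let $\Sigma=\sum_i|x_i|^q+\sum_jy_j^q$. By \eqref{e:y} and \eqref{e:x},
$\Sigma\le C^p(P+D)$. Finally,
\[
 \sum_{e\in S}|X_e|^q\le2^q\Sigma,\qquad
 \frac Gn=D+\frac2n\sum_e(X_e^+)^q\le D+2^{q+1}\Sigma .
\]
Thus $M\le C^p(P+D)$, and the lemma follows since $\rho\ge1/2$.
\end{proof}

The drift involves $q$-th powers, while $d_p$ involves $p$-th powers. We bridge
this gap with the help of $d_{2p}$.

\begin{lemma}
\label{lem:interpolate}
We have $d_p^{\,p+1}\le n^{-2}G\,d_{2p}^{\,2}$.
\end{lemma}

\begin{proof}
Let $w'\in\cK$ attain $d_{2p}$. By \eqref{e:first-order},
$\sum_eX_e^qw_e=0\ge\sum_eX_e^qw'_e$. Hence
\[
 d_p^{\,p}\le\frac1{n^2}\sum_eX_e^q\,(Q_e-w'_e)
 \le(n^{-2}G)^{1/2}\,d_p^{\,q/2}\,d_{2p}.
\]
The last step is H\"older's inequality for the factors $|X_e|^{q/2}$,
$|X_e|^{q/2}$ and $|Q_e-w'_e|$, with exponents $2$, $2p/q$ and $2p$. Squaring
gives the claim.
\end{proof}

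\begin{proof}[Proof of Proposition \ref{prop:steer}]
Let $r=1+2\ell/p$, and define
\[
 \Phi=\Phi(Q)=n^2d_p^{\,p}+L^{p^2}(n^2+r^p),\qquad\theta=r/\Phi,
\]
where $L\ge32K$ is an absolute constant fixed below. We estimate the drift of
$\Phi^r$. Write $\E'$ for expectation given $(Q,S)$. Put $\zeta_e=A_e-S_e$ and
$\Gamma_e=(X_e+\zeta_e)^p-X_e^p$. Keeping the same point $w$ for the next state
shows that the next value $\Phi'$ of $\Phi$ is at most $\Phi+\sum_e\Gamma_e$.
Hence
\begin{equation}
\label{e:Phi}
 (\Phi')^r\le\Phi^r\exp\Big(\theta\sum_e\Gamma_e\Big).
\end{equation}

We have $|\zeta_e|\le1$ and $\E'|\zeta_e|\le S_e+1/n$, and the latter bounds
add up to at most $2n$. By Taylor's formula,
\[
 \Gamma_e\le pX_e^q\zeta_e+p^2(|X_e|+1)^{p-2}|\zeta_e|
 \le pX_e^q\zeta_e+\Big(\tfrac12K^{-p}|X_e|^q+C^{p^2}\Big)|\zeta_e| .
\]
For the second inequality, distinguish whether or not $|X_e|\ge2p^2(2K)^p$.
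Lemma \ref{lem:drift} and $p\ge2$ now give
\begin{equation}
\label{e:mean}
 \sum_e\E'\Gamma_e\le-\tfrac32K^{-p}M+2C^{p^2}n .
\end{equation}
Also $|\Gamma_e|\le4^p\max\{|X_e|,1\}^q|\zeta_e|$, so
$\sum_e\E'|\Gamma_e|\le4^p(M+2n)$. Since $\max\{|X_e|,1\}^p\le\Phi$ and
$\Phi^{1/p}\ge L^pr$, we have
$\theta|\Gamma_e|\le4^pL^{-p}\le\frac12(4K)^{-p}$. Consequently,
\begin{equation}
\label{e:square}
 \theta\sum_e\E'\Gamma_e^2\le\tfrac12K^{-p}M+n .
\end{equation}
The $\Gamma_e$ are independent given $(Q,S)$, and $\exp(z)\le1+z+z^2$ for
$|z|\le1$. From \eqref{e:Phi}--\eqref{e:square} and $M\ge G/n$ we obtain
\[
 \E'(\Phi')^r\le\Phi^r\exp(z_2-z_1),\qquad
 z_1=\theta K^{-p}G/n,\quad z_2=\theta C_1^{p^2}n,
\]
where $C_1$ does not depend on $L$. Fix $L=\max\{32K,C_1\}$. Then $z_2\le1$,
because $rn\le n^2+r^p$. Also $z_1\le1$, because H\"older's inequality gives
$G\le n^{2/p}\Phi^{q/p}\le n\Phi^{q/p}$. Therefore
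$\exp(z_2-z_1)\le1+2z_2-z_1/2$. As $\E(\Phi')^r=\E\Phi^r<\infty$, we conclude
that $\E(\Phi^rz_1)\le4\,\E(\Phi^rz_2)$, and hence
\begin{equation}
\label{e:tilt}
 \E(\Phi^{r-1}G)\le C_2^{p^2}n^2\,\E\Phi^{r-1}
\end{equation}
for an absolute constant $C_2$.

Let $Z=(\Phi/n^2)^{1/p}$, so that $\Phi^{r-1}$ is a constant multiple of
$Z^{2\ell}$. With $s=(\log n)/p$ we have $rn^{-2/p}\le(2+6s)\exp(-2s)\le3$.
Thus $d_p\le Z\le d_p+4L^p$. By \eqref{e:tilt}, the event
$\{G\le2C_2^{p^2}n^2\}$ carries at least half of $\E Z^{2\ell}$. On this event
$d_p\le C^pd_{2p}^{\,2/(p+1)}$, by Lemma \ref{lem:interpolate}. Using Jensen's
inequality, we get
\[
 \|d_p\|_{2\ell}\le C_3^p\,\max\{1,\|d_{2p}\|_{2\ell}\}^{2/(p+1)}
\]
with an absolute constant $C_3\ge1$. Put
$\gamma_p=p^{-1}\log\max\{1,\|d_p\|_{2\ell}\}$. Then
\[
 \gamma_p\le\log C_3+\frac4{p+1}\,\gamma_{2p}.
\]
The supremum $\gamma$ of $\gamma_p$ over $p=4,8,\dots$ is finite, since
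$d_p\le T$ and $\|T\|_{2\ell}<\infty$. It satisfies
$\gamma\le\log C_3+\frac45\gamma$, so $\gamma\le5\log C_3$. One more
application gives $\gamma_2\le8\log C_3$, and the proposition follows.
\end{proof}

\subsection{Upper bound for the excess weight}
\label{ssec:excess}

A bound on $d_2$ does not directly control $H$, because a matching contains only
$n$ of the $n^2$ edges. We use instead that $W$ cannot rise quickly, and that a
large excess cannot last for $n$ slots.

\begin{proof}[Proof of Proposition \ref{prop:excess}]
Let $w\in\cK$ attain $d=d_2(Q(0))$, and put $X=Q(0)-w$ and $\omega=T(w)/n$.
Every matching has $w$-weight at most $\omega$. Let $N_e$ be the number of
arrivals at $e$ in slots $0,\dots,n-1$. Write $N^*=\max_eN_e$ and
$\bar N=n^{-2}\sum_eN_e$.

For $0\le t<n$ we have $Q_e(t)-w_e\le h_e:=X_e^++N_e$. Each service lowers this
bound by $1$, so during these slots $e$ is served at most $h_e+1$ times while
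$Q_e(t)>w_e$. Hence
\[
 \sum_{t=0}^{n-1}\big(W(Q(t))-\omega\big)
 \le\sum_{t=0}^{n-1}\sum_{e\in S(t)}(Q_e(t)-w_e)^+
 \le\sum_e(h_e+1)^2\le3n^2(d^2+N^*\bar N+1).
\]
For each such $t$ we also have $W(Q(n))\le W(Q(t))+nN^*$. At most $n^2$ packets
leave in $n$ slots, so $T(Q(n))\ge T(Q(0))-n^2\ge n\omega-n^2d-n^2$. Together
these inequalities give
\begin{equation}
\label{e:H}
 H(Q(n))/n\le3\,(d^2+N^*\bar N+1)+N^*+d+1 .
\end{equation}
The $N_e$ are independent binomial variables of mean at most $1$, so
$\E\exp(N_e)\le\exp(2)$. It follows that $\P[N^*>x]\le n^2\exp(2-x)$ and
$\P[\bar N>x]\le\exp(n^2(2-x))$. Therefore $\|N^*\|_{2\ell}\le C\log n$ and
$\|\bar N\|_{2\ell}\le C$. Proposition \ref{prop:steer} gives
$\|d\|_{2\ell}\le C$. The result follows from \eqref{e:H}, the Cauchy--Schwarz
inequality and stationarity.
\end{proof}

\section{Further Questions}
\label{sec:open}

\begin{problem}
For $1/n\ll1-\rho\ll1$, the worst case of $\E T$ lies between the orders
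$n/(1-\rho)^2$ and $n^2/(1-\rho)$. What is its order when ties are broken
uniformly at random? Does Theorem \ref{thm:fixed} hold for that rule, with
other constants?
\end{problem}

\begin{problem}
Theorem \ref{thm:main}(i) does not exceed the order $n/(1-\rho)$ when
$1-\rho=O(n^{-2})$. Is $\E T=O(n/(1-\rho)+n^3)$ for all rates, up to
logarithmic factors?
\end{problem}

\begin{problem}
For uniform rates, can the factor $\log n$ be removed from Theorem
\ref{thm:main}(ii)? We also leave open whether the order $n/(1-\rho)$ persists
for uniform rates when $1-\rho$ is much larger than $1/n$.
\end{problem}

\begin{problem}
A common variant of MaxWeight maximizes $\sum_{e\in S}Q_e^\alpha$ for a fixed
$\alpha>0$. Does the block of Section \ref{ssec:block} produce total queue
length of order $m^3$ for every $\alpha$?
\end{problem}

\end{document}
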